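\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\defeq}{\triangleq}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Rat}{\mathfrak{Rat}}
\newcommand{\Reg}{\mathfrak{Reg}}
\newcommand{\Par}{\mathfrak{Par}}
\newcommand{\Sol}{\mathfrak{Sol}}
\newcommand{\Kl}{\mathcal{K}l}

\begin{document}

\title[Kleene theorems for parity behaviours]{Kleene theorems for parity behaviours\\ of coalgebras over a monad}
\author{Claude}
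\date{Autonomous unpublished manuscript}

\begin{abstract}
Brengos proved that the behaviours of finite B\"uchi automata over a suitably ordered monad are exactly the $\omega$-rational ones. We determine when the same expressions describe all parity behaviours. The answer is given by a rank attached to co-B\"uchi fixpoints. If the rank is finite, then every parity behaviour is $\omega$-rational. If it is at most one, then infinite iteration in a single variable suffices, as it does for words. Neither statement needs continuity or distributivity. For monads in Brengos's class extended with an infinite store, both conditions are also necessary. Over a finite lattice of values we obtain a decidable dichotomy: either all parity behaviours are $\omega$-rational, or the parity hierarchy is strict. Finally, convex non-expansive transitions, among them those of probabilistic automata and Markov decision processes, are shown to have rank at most one.
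\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The languages of infinite words recognised by finite B\"uchi automata are the finite unions of sets $L\cdot R^\omega$ with $L$ and $R$ regular. This Kleene theorem has two strong features. It is insensitive to the acceptance condition, since parity, Rabin and Muller automata recognise the same languages. It also applies infinite iteration to one language at a time.

The situation for infinite trees is different. The Kleene theorem for B\"uchi tree automata iterates a whole tuple of languages~\cite{PP04}. It does not extend to parity automata, because the set of trees with finitely many letters $a$ on each branch is not B\"uchi recognisable~\cite{Rab70}.

Brengos~\cite{Bre21} derived the word and tree theorems from one coalgebraic statement. An automaton is a coalgebra $n\to Tn$ for a monad $T$, together with a set of accepting states. If the Kleisli category of $T$ is suitably ordered, continuous and left distributive, then the B\"uchi behaviours are the morphisms
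\begin{equation}\label{eq:vector}
[r_1,\ldots,r_m]^\omega\cdot s
\end{equation}
with $r_i$ and $s$ rational. Since this statement covers trees, it has neither of the two features above. The faithful analogue of the theorem for words would say that all \emph{parity} behaviours have the form
\begin{equation}\label{eq:scalar}
[r_1^\omega,\ldots,r_m^\omega]\cdot s,
\end{equation}
where each $r_i$ has a single variable.

\subsection{Motivations}
Parity behaviours of coalgebras are defined by nested least and greatest fixpoints~\cite{USH16}. They are therefore described by terms of the $\mu$-calculus~\cite{Niw97,AN01}, but the alternation depth of these terms grows with the number of priorities. We want to know for which monads the fixed shapes \eqref{eq:vector} and \eqref{eq:scalar} are enough.

The answer depends only on the simplest behaviours that are not given in B\"uchi form, the co-B\"uchi fixpoints $\mu Y.\nu X.G(X,Y)$. Such a fixpoint is approximated from below by the B\"uchi behaviours
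\[
c_0=\mu Y.\,G(Y,Y),\qquad c_{k+1}=\mu Y.\,\bigl(G(Y,Y)\vee \nu X.G(X,c_k)\bigr).
\]
We call the number of steps needed to reach it the \emph{rank} of $G$.

\subsection{The aim of the paper}
We establish the following.
\begin{enumerate}[(A)]
\item The Kleene theorem for B\"uchi behaviour holds whenever $T0$ is a complete lattice on which composition is monotone, provided that the star is computed in $T0$. With the star of~\cite{Bre21}, continuity cannot be dropped.
\item If all ranks are finite, then every parity behaviour has the form \eqref{eq:vector}. If they are at most one, then it has the form \eqref{eq:scalar}.
\item For a monad as in~\cite{Bre21}, extended with an infinite store, both conditions in (B) are necessary for the conclusions to hold for all choices of admissible transitions.
\item If moreover $T0$ is finite, then the only obstruction to \eqref{eq:vector} is a binary operation that behaves like a conjunction. Its existence is decidable, and it makes the parity hierarchy strict.
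\item Convex non-expansive transitions have rank at most one. Hence \eqref{eq:scalar} holds for probabilistic parity automata, with or without non-determinism.
\end{enumerate}
Items (A) and (B) occupy Section~\ref{sec:automata}. The positive part of (A) is essentially a known normal form of the $\mu$-calculus, and we include it because the rest builds on it. The main results are (B), (C) and (D), stated as Theorems~\ref{thm:kleene}, \ref{thm:store}, \ref{thm:finite} and~\ref{thm:strict}. Item (E) is proved in Section~\ref{sec:prob}.

\section{Basic notions}\label{sec:basic}

\subsection{Fixpoints}
A monotone map $f$ on a complete lattice has a least fixpoint $\mu f=\mu x.f(x)$ and a greatest fixpoint $\nu f=\nu x.f(x)$. They are the least $x$ with $f(x)\leq x$ and the greatest $x$ with $x\leq f(x)$. They are reached by transfinite iteration from $\bot$ and $\top$ respectively. The letter $\eta$ stands for either $\mu$ or $\nu$.

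We use three standard rules for monotone maps~\cite{AN01}.
\begin{itemize}
\item \emph{Rolling:} $\eta x.f(g(x))=f(\eta y.g(f(y)))$.
\item \emph{Diagonal:} $\eta y.\eta x.f(x,y)=\eta x.f(x,x)$.
\item \emph{Beki\'c:} $\eta(x,z).(f(x,z),g(x,z))=(M(z_0),z_0)$, where $M(z)=\eta x.f(x,z)$ and $z_0=\eta z.g(M(z),z)$.
\end{itemize}
By the last rule, any part of a least solution is the least solution of its own equations once the other variables are fixed at their values.

\subsection{Monads and operations}
Let $T$ be a monad on $\mathsf{Set}$. A morphism $f:X\kto Y$ of the Kleisli category $\Kl(T)$ is a map $X\to TY$, and $g\cdot f$ denotes $f$ followed by $g$. We put $n=\{1,\ldots,n\}$. The full subcategory on these sets is the Lawvere theory of $T$.

Let $L=T0$, so that $\Kl(T)(X,0)=L^X$. Every $f:X\kto Y$ \emph{induces} a map
\[
\widehat f:L^Y\to L^X,\qquad \widehat f(y)=y\cdot f .
\]
Composition of morphisms becomes composition of maps, and cotupling becomes tupling. Morphisms coming from functions $X\to Y$ induce \emph{base maps}, which only rearrange, copy and forget coordinates.

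\subsection{The Kleene theorem for B\"uchi behaviour}\label{subsec:known}
The hypotheses of~\cite{Bre21} are:
\begin{enumerate}[(K1)]
\item $\Kl(T)$ is order enriched, with the order induced pointwise from the sets $TY$;
\item composition preserves suprema of ascending $\omega$-chains;
\item $g\cdot\bigvee_i f_i=\bigvee_i g\cdot f_i$ for finite, possibly empty, families;
\item all hom-sets are complete lattices.
\end{enumerate}
For $\alpha:X\kto X$ let $\alpha^\circledast=\mu x.(\mathsf{id}\vee x\cdot\alpha)$, computed in $\Kl(T)(X,X)$, and let $\alpha^\omega=\nu\widehat\alpha$. For $\F\subseteq n$ let $\mathfrak f_\F:n\kto n$ be the identity on $\F$ and $\bot$ elsewhere. The B\"uchi behaviour of $(\alpha:n\kto n,\F)$ is defined in~\cite{Bre21} as $(\mathfrak f_\F\cdot\alpha^\circledast\cdot\alpha)^\omega$.

The main theorem of that paper fixes a class of admissible transitions. Under (K1)--(K4), it identifies the behaviours of states with the morphisms $r^\omega\cdot s$. Here $r:m\kto m$ and $s:1\kto m$ belong to the least subtheory that contains the admissible transitions and is closed under finite joins and $(-)^\circledast$. The proofs there also use composites of admissible transitions with base maps, and we build this closure into our definitions.

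\section{Abstract automata and their behaviour}\label{sec:automata}

This section defines parity behaviours and proves the Kleene theorems for them. We replace (K1)--(K4) by one weaker hypothesis.

\begin{asm}\label{asm}
The set $L=T0$ is a complete lattice, and all induced maps $\widehat f$ are monotone.
\end{asm}

An \emph{operation} is a monotone map $L^n\to L^m$. Operations are ordered pointwise. We fix a set $\A$ of morphisms $1\kto k$, for various $k$, and identify them with the operations they induce. Every set of monotone maps $L^k\to L$ on a complete lattice arises in this way, from the monad that sends $X$ to the set of all monotone maps $L^X\to L$.

\subsection{Rational operations and parity behaviour}

An operation is \emph{flat} if each of its components is a finite, possibly empty, join of \emph{summands} of the form $x_j$ or $a(x_{j_1},\ldots,x_{j_k})$ with $a\in\A$. The class of flat operations is denoted by $[\A]$. For $f:L^n\to L^n$ put
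\[
f^\ast(y)\defeq\mu x.\,(y\vee f(x)),\qquad f^\omega\defeq\nu f .
\]
The class $\Rat(\A)$ of \emph{rational} operations is the closure of $[\A]$ under composition, tupling and $(-)^\ast$. It is closed under finite joins, since the join is flat. It is also closed under least fixpoints with parameters: $\mu x.f(x,y)$ is the first part of $g^\ast(\bot,y)$ for $g(x,y')=(f(x,y'),\bot)$.

\begin{defi}\label{def:behaviour}
A \emph{parity $\A$-automaton} is a pair $(\alpha,\Omega)$, where $\alpha:L^n\to L^n$ is flat and $\Omega:n\to\mathbb N$. Number the states so that $\Omega$ is non-decreasing. Let $\eta_q=\nu$ if $\Omega(q)$ is even, and $\eta_q=\mu$ otherwise. Starting from the empty tuple $V_0$, define $z_q:L^{n-q}\to L$ and $V_q:L^{n-q}\to L^q$ by
\[
z_q(y)=\eta_qx.\,\alpha_q(V_{q-1}(x,y),x,y),\qquad
V_q(y)=\bigl(V_{q-1}(z_q(y),y),\,z_q(y)\bigr).
\]
The \emph{behaviour} of the automaton is $\|\alpha,\Omega\|\defeq V_n\in L^n$. Its coordinates are the behaviours of the states.
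\end{defi}

This is the usual solution of a hierarchical system of equations~\cite{AN01,USH16}, and it is a fixpoint of $\alpha$. By Beki\'c's rule, states of equal priority can be eliminated in one step, so their order does not matter.

A \emph{B\"uchi automaton} has priority $2$ on a set $\F$ of accepting states and priority $1$ on its complement $N$. Its behaviour $b$ is given by
\begin{equation}\label{eq:buchi}
M(x)=\mu x'.\alpha_N(x',x),\qquad b_\F=\nu x.\alpha_\F(M(x),x),\qquad b_N=M(b_\F).
\end{equation}
Let $\omega\Par(\A)$ and $\omega\Reg(\A)$ be the sets of behaviours of states of parity and B\"uchi $\A$-automata respectively. The expressions \eqref{eq:vector} and \eqref{eq:scalar} define the sets
\begin{align*}
\omega\Rat(\A)&\defeq\{s(r^\omega)\mid r:L^m\to L^m\text{ and }s:L^m\to L\text{ rational}\},\\
\omega\Rat_1(\A)&\defeq\{s(r_1^\omega,\ldots,r_m^\omega)\mid r_i:L\to L\text{ and }s:L^m\to L\text{ rational}\}.
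\end{align*}
Clearly $\omega\Rat_1(\A)\subseteq\omega\Rat(\A)$ and $\omega\Reg(\A)\subseteq\omega\Par(\A)$.

\subsection{Additional remarks}

We first check that these notions extend those of~\cite{Bre21}. Call $T$ \emph{closed} if the induced maps $L^Y\to L^X$, for arbitrary sets $X$ and $Y$, are closed under finite joins and $(-)^\ast$. For a closed monad every rational operation is induced by a morphism.

\begin{prop}\label{prop:compare}
Under \textup{(K1)--(K4)} the assignment $f\mapsto\widehat f$ preserves finite joins and sends $\alpha^\circledast$ to $\widehat\alpha^{\,\ast}$. In particular, $T$ is closed. Moreover, $(\mathfrak f_\F\cdot\alpha^\circledast\cdot\alpha)^\omega$ is the behaviour \eqref{eq:buchi}.
\end{prop}
\begin{proof}
Preservation of joins is (K3). By (K2), $\alpha^\circledast$ is the supremum of the finite iterates of $x\mapsto\mathsf{id}\vee x\cdot\alpha$ on $\bot$. By (K3), composing these with $y:X\kto0$ gives the finite iterates of $x\mapsto y\vee x\cdot\alpha$ on $\bot$. A second use of (K2) gives $y\cdot\alpha^\circledast=\widehat\alpha^{\,\ast}(y)$.

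Write $y|_\F$ for $y$ with the coordinates outside $\F$ replaced by $\bot$. By the rolling rule, the behaviour from Section~\ref{subsec:known} is $\nu B$ for $B(y)=\mu x.\alpha(y|_\F\vee x)$. The behaviour \eqref{eq:buchi} is $\nu B'$ for $B'(y)=\mu x.\alpha(y|_\F\vee x|_N)$, and $B'\leq B$. Let $y=\nu B$ and $x=B'(y)\leq y$. Then $\alpha(y|_\F\vee x)=\alpha(y|_\F\vee x|_N)=x$. Hence $y=B(y)\leq x=B'(y)$, and so $y\leq\nu B'$.
\end{proof}

Without (K2) the two stars may differ, and then the Kleene theorem can fail for $(-)^\circledast$.

\begin{prop}\label{prop:counter}
There are a monad satisfying \textup{(K1), (K3), (K4)} and a morphism $a:1\kto1$ with the following property. The morphism $\bot^\omega\cdot(a^\circledast)^\circledast$ is not a coordinate of $(\mathfrak f_\F\cdot\alpha^\circledast\cdot\alpha)^\omega$ for any $\alpha\in[\{a\}]$ and any $\F$.
\end{prop}
\begin{proof}
Let $TX$ consist of the monotone maps $[0,1]^X\to[0,1]$ that preserve infima of downward directed families, with substitution as composition. Each $TX$ is closed under arbitrary pointwise infima and finite pointwise joins. Thus (K1), (K3) and (K4) hold, and $T0=[0,1]$.

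Let $p_i=\frac12-2^{-i-1}$ for $i\geq0$. Put $a(x)=\min(2x-p_i,p_{i+1})$ on $[p_i,p_{i+1}]$, and $a(x)=x$ on $[\frac12,1]$. The iterates of $a$ send every point of $(p_i,p_{i+1}]$ to $p_{i+1}$. Since $a^\circledast$ preserves directed infima, $a^\circledast(p_i)\geq p_{i+1}$. Hence $(a^\circledast)^\circledast(0)\geq\frac12$. The map $y\mapsto\max(y,\frac12)$ is a prefixed point in the definitions of both $a^\circledast$ and $(a^\circledast)^\circledast$. So the morphism in the statement equals $\frac12$.

Now let $b=(\mathfrak f_\F\cdot\alpha^\circledast\cdot\alpha)^\omega$. Draw an edge $q\to q'$ if $x_{q'}$ or $a(x_{q'})$ is a summand of $\alpha_q$. Consider the states from which a cycle through $\F$ is reachable. Since $a\geq\mathsf{id}$, their indicator vector is a postfixed point of $y\mapsto\alpha(\alpha^\circledast(y|_\F))$. Thus $b=1$ on these states.

For any other state $q$, there is a largest number $h(q)$ of visits to $\F$ after the start of a path from $q$. We show $b_q\leq p_{h(q)+1}$ by induction on $i=h(q)$. Let $R$ be the set of states reachable from $q$ in at least one step. By the induction hypothesis, $b|_\F\leq p_i$ on $R$. Put $\xi_t(y)=p_{i+1}$ if $t\in R$ and $y<p_{i+1}$ everywhere on $R$, and $\xi_t(y)=1$ otherwise. Then $\xi$ is a morphism with $\mathsf{id}\vee\xi\cdot\alpha\leq\xi$, so $\alpha^\circledast\leq\xi$. Therefore $b_q\leq\alpha_q(\xi(b|_\F))\leq p_{i+1}$. No coordinate of $b$ equals $\frac12$.
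\end{proof}

\subsection{Kleene theorems}

Let $G:L^n\times L^n\times L^p\to L^n$ be an operation. Suppressing the parameter $y\in L^p$, put
\begin{equation}\label{eq:ck}
\begin{aligned}
W(Y)&=\nu X.G(X,Y), &\qquad D(Z)&=\mu Y.\,(Z\vee G(Y,Y)),\\
c_0&=D(\bot), & c_{k+1}&=D(W(c_k)).
\end{aligned}
\end{equation}

\begin{defi}
The \emph{rank} of $G$ is the least $H$ such that $c_H=\mu W$ for all values of the parameter, or $\infty$ if there is none. The set $\A$ has \emph{finite rank} if each rational $G$ has finite rank. It has \emph{rank at most $H$} if each rational $G$ does.
\end{defi}

Informally, $\mu W$ accepts a run if each branch passes through the second argument of $G$ finitely often. The usual translation to B\"uchi word automata guesses the last such passage and commits to this guess. The approximant $c_k$ allows $k$ successive commitments along a branch.

\begin{thm}[Kleene theorem for parity behaviour]\label{thm:kleene}
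Under Assumption~\ref{asm}:
\begin{enumerate}[\upshape(1)]
\item $\omega\Reg(\A)=\omega\Rat(\A)$;
\item if $\A$ has finite rank, then $\omega\Par(\A)=\omega\Rat(\A)$;
\item if $\A$ has rank at most one, then $\omega\Par(\A)=\omega\Rat(\A)=\omega\Rat_1(\A)$.
\end{enumerate}
\end{thm}

By Proposition~\ref{prop:compare}, part (1) contains the theorem recalled in Section~\ref{subsec:known}.

\subsubsection{Proofs}
We begin with the basic properties of the approximants.

\begin{lem}\label{lem:ck}
We have $c_k=G(c_k,c_k)$ and $c_k\leq W(c_k)\leq c_{k+1}\leq\mu W$. If $c_k=c_{k+1}$, then $c_k=\mu W$.
\end{lem}
\begin{proof}
Suppose $c_k=G(c_k,c_k)$, as is the case for $k=0$. Then $c_k\leq W(c_k)\leq c_{k+1}$. Hence $W(c_k)=G(W(c_k),c_k)\leq G(c_{k+1},c_{k+1})$, which gives $c_{k+1}=G(c_{k+1},c_{k+1})$. The element $V=\mu W$ satisfies $V=W(V)=G(V,V)$, so $D(V)=V$ and $c_k\leq V$ by induction. If $c_k=c_{k+1}$, then $W(c_k)\leq c_k$, so $V\leq c_k$.
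\end{proof}

Part (3) requires us to follow the least and the greatest solution of a system together. Let $\mathcal X$ be $[\A]$ or $\Rat(\A)$. Let $\Sol(\mathcal X)$ be the class of pairs $(F^\circ,F)$ of the form
\[
F^\circ(y)=\pi(\mu x.f(x,y)),\qquad F(y)=\pi(\nu x.f(x,y)),
\]
with the same $f\in\mathcal X$ and the same base map $\pi$ in both.

\begin{lem}\label{lem:sol}
The class $\Sol(\mathcal X)$ contains $(g,g)$ for $g\in\mathcal X$, and it is closed under componentwise tupling and composition. If it contains $(F^\circ,F)$ with $F:L^m\times L^p\to L^m$, then it contains $(\mu z.F^\circ(z,-),\nu z.F(z,-))$.
\end{lem}
\begin{proof}
For $g$ use the system $x=g(y)$. For tupling, put two systems side by side. For composition use $x=f(x,\pi'x')$ and $x'=f'(x',y)$. For the fixpoint use $x=f(x,z,y)$ and $z=\pi x$. All these systems belong to $\mathcal X$. By Beki\'c's rule their least and greatest solutions are as required.
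\end{proof}

Consequently, the first components of $\Sol([\A])$ include all rational operations. That is, every rational operation has a \emph{normal form}
\begin{equation}\label{eq:nf}
r(y)=\pi(\mu x.f(x,y))\quad\text{with $f$ flat.}
\end{equation}
From now on $\Sol$ stands for $\Sol(\Rat(\A))$. For $a,b\in L^m$ write $a\lhd b$ if $(a,b)$ is a pair in $\Sol$ without arguments. This implies $a\leq b$. By Lemma~\ref{lem:sol}, the relation $\lhd$ can be checked coordinatewise, and $\omega\Rat(\A)$ is the set of $b\in L$ with $a\lhd b$ for some $a$.

\begin{lem}\label{lem:mu}
Suppose that $\A$ has finite rank. If $(F^\circ,F)\in\Sol$ with $F:L^m\times L^p\to L^m$, then $(\mu z.F^\circ(z,-),\mu z.F(z,-))\in\Sol$.
\end{lem}
\begin{proof}
Let $f$ and $\pi$ present $(F^\circ,F)$. Put $G(X,Y,y)=f(X,\pi Y,y)$ and let $H$ be its rank. By the rolling and diagonal rules,
\[
\mu z.F(z,y)=\pi(\mu Y.\nu X.G)=\pi c_H(y),\qquad
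\mu z.F^\circ(z,y)=\pi(\mu Y.\mu X.G)=\pi c_0(y).
\]
It remains to show that $(c_0,c_k)\in\Sol$ for all $k$. For $k=0$ this holds because $c_0$ is rational. If it holds for $k$, then $\Sol$ contains the pair $(\mu X.G(X,c_0),\nu X.G(X,c_k))=(c_0,W(c_k))$. Composing with the rational operation $D$ gives $(c_0,c_{k+1})$.
\end{proof}

\begin{lem}\label{lem:isolation}
Suppose that $\A$ has rank at most one. If $r:L\times L^p\to L$ is rational and $a\lhd b$ in $L^p$, then
\[
\nu x.r(x,b)=\mu x.\,\bigl(r(x,b)\vee\nu x'.r(x',a)\bigr).
\]
\end{lem}
\begin{proof}
Write $a=\pi(\mu f)$ and $b=\pi(\nu f)$ with $f$ rational. Let $G((x,z),(x',z'))=(r(x,\pi z'),f(z))$. The second part of $c_0$ is $\mu f$, so $W(c_0)=(\nu x.r(x,a),\nu f)$. Hence the first part of $c_1$ is the right-hand side of the identity. The first part of $\mu W$ is its left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kleene}]
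\textbf{Part 1.} The maps $M$ and $x\mapsto\alpha_\F(M(x),x)$ in \eqref{eq:buchi} are rational, so $\omega\Reg(\A)\subseteq\omega\Rat(\A)$. Conversely, an element of $\omega\Rat(\A)$ is a coordinate of $\nu r$ for some rational $r$. Write $r$ as in \eqref{eq:nf}. Take the automaton with equations $x=f(x,y)$ and $y=\pi x$, in which the states $y$ are accepting. By \eqref{eq:buchi}, its behaviour on these states is $\nu r$.

\medskip\noindent
\textbf{Part 2.} Let $(\alpha,\Omega)$ be a parity automaton. Define $z_q^\circ$ and $V_q^\circ$ as in Definition~\ref{def:behaviour}, with every $\eta_q$ replaced by $\mu$. By Lemmas~\ref{lem:sol} and~\ref{lem:mu} and induction on $q$, the pairs $(z_q^\circ,z_q)$ and $(V_q^\circ,V_q)$ belong to $\Sol$. In particular $V_n^\circ\lhd\|\alpha,\Omega\|$, which proves (2).

\medskip\noindent
\textbf{Part 3.} Keep this notation and let $a=\mu\alpha$, which is a rational operation without arguments. Define rational operations $M_q$ and $\rho_q$, and elements $C_q\in L$, by
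\begin{align*}
M_q(c,y)&=\mu x.\,(c\vee\alpha_{\leq q}(x,y)) &&(c\in L^q,\ y\in L^{n-q}),\\
\rho_q(x,c,y)&=\alpha_q(M_{q-1}(c,x,y),x,y) &&(x\in L,\ c\in L^{q-1},\ y\in L^{n-q}),\\
C_q&=\eta_qx.\,\rho_q(x,a_{<q},a_{>q}).
\end{align*}
The tuple $a_{\leq q}$ is the least solution of $x=\alpha_{\leq q}(x,a_{>q})$. It remains so when $a_{<q}$ is joined to the first $q-1$ equations. Beki\'c's rule therefore gives
\begin{equation}\label{eq:aq}
z_q^\circ(a_{>q})=a_q=\mu x.\,\rho_q(x,a_{<q},a_{>q}).
\end{equation}
In particular $a_q\lhd C_q$. We prove by induction on $q$ that
\begin{equation}\label{eq:claim}
a_{>q}\lhd y\quad\Longrightarrow\quad V_q(y)=M_q(C_{\leq q},y).
\end{equation}
The case $q=0$ is empty. For $q\geq1$ and $a_{>q}\lhd y$ consider
\[
E(x)=\alpha_q(V_{q-1}(x,y),x,y),\qquad E'(x)=\rho_q(x,C_{<q},y).
\]
By the induction hypothesis, $E$ and $E'$ agree at every $x$ with $a_q\lhd x$. The first equality in \eqref{eq:aq} gives $a_q\lhd z_q(y)=\eta_qE$, and the second gives $a_q\lhd\eta_qE'$. So each of $\eta_qE$ and $\eta_qE'$ is a fixpoint of both maps, and the two are equal. Moreover,
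\[
z_q(y)=\eta_qE'=\mu x.\,(C_q\vee E'(x)).
\]
For $\eta_q=\nu$ this is Lemma~\ref{lem:isolation}. For $\eta_q=\mu$ it holds because $C_q=a_q\leq\mu E'$. The induction hypothesis also gives $V_{q-1}(z_q(y),y)=M_{q-1}(C_{<q},z_q(y),y)$. Now \eqref{eq:claim} follows from Beki\'c's rule.

For $q=n$ we obtain the explicit formula
\begin{equation}\label{eq:formula}
\|\alpha,\Omega\|=\alpha^\ast(C_1,\ldots,C_n).
\end{equation}
If $\Omega(q)$ is even, then $C_q=r_q^\omega$ for the unary rational operation $r_q=\rho_q(-,a_{<q},a_{>q})$. If $\Omega(q)$ is odd, then $C_q=r_q^\omega$ for the constant rational operation $r_q$ with value $a_q$. This proves (3).
\end{proof}

\section{Monads with a store}\label{sec:store}

We now show that the conditions of Theorem~\ref{thm:kleene} are exact once transitions may use an infinite memory. For a set $I$, the monad $T$ \emph{with store $I$} is the state transformer
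\[
T_IX=\bigl(T(X\times I)\bigr)^I .
\]
Its Kleisli morphisms $X\kto Y$ are the morphisms $X\times I\kto Y\times I$ of $\Kl(T)$. Hence $T_I$ inherits from $T$ each of Assumption~\ref{asm}, closedness and (K1)--(K4). We write $K=T0$ and $L=T_I0=K^I$. Let $\mathcal S$ be the set of all morphisms $1\kto k$ of $\Kl(T_I)$.

\begin{thm}\label{thm:store}
Let $T$ be closed, for instance a monad satisfying \textup{(K1)--(K4)}, and let $I$ be infinite. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $\omega\Par(\A)=\omega\Rat(\A)$ for every $\A\subseteq\mathcal S$;
\item $\mu Y.\nu X.G(X,Y)\in\omega\Rat(\{G\})$ for every binary $G\in\mathcal S$;
\item $\mathcal S$ has finite rank.
\end{enumerate}
The equivalence also holds with $\omega\Rat_1$ in \textup{(a)} and \textup{(b)} and with ``rank at most one'' in \textup{(c)}.
\end{thm}

The idea is to let $G$ act on a part of the store as a shift on words. A B\"uchi automaton that is correct on this part must have a very restricted graph. The restriction then bounds its behaviour on the whole store.

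Let $\Lambda$ be the countable set of ultimately periodic words in $\{0,1\}^\omega$. A monotone map $G:K^I\times K^I\to K^I$ \emph{contains the shift} if $\Lambda\subseteq I$ and, for all $w\in\Lambda$,
\[
G(X,Y)(0w)=X(w),\qquad G(X,Y)(1w)=Y(w).
\]
The \emph{graph} of a $\{G\}$-automaton $\beta$ has an edge $q\to q'$ labelled $\varepsilon$ for each summand $x_{q'}$ of $\beta_q$. For each summand $G(x_{q'},x_{q''})$ it has an edge $q\to q'$ labelled $0$ and an edge $q\to q''$ labelled $1$. A strongly connected component is \emph{accepting} if it contains an accepting state.

\begin{lem}\label{lem:shift}
Let $|K|\geq2$ and let $G$ contain the shift. Suppose that $\mu W$ is the behaviour of a state $q_0$ of a B\"uchi $\{G\}$-automaton in which each path meets at most $H$ accepting components. Then $\mu W=c_H$.
\end{lem}
\begin{proof}
Let $(\beta,\F)$ be the automaton and $b$ its behaviour. We may assume that every state is reachable from $q_0$.

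\medskip\noindent
\textbf{Part 1.} We show that no closed walk through $\F$ contains an edge labelled $1$, and that none consists only of $\varepsilon$-edges.

Let $U\in K^I$ be $\bot$ on the words of $\Lambda$ with infinitely many $1$'s and $\top$ elsewhere. Since $W(U)(0^k1w)=U(w)$, we have $W(U)\leq U$. Hence $b_{q_0}=\mu W$ is $\bot$ on all such words.

Suppose that a closed walk of either kind exists. Then there is an infinite path $q_0,q_1,\ldots$ that visits $\F$ infinitely often and whose labels spell a finite or infinite prefix of some $w\in\Lambda$ with infinitely many $1$'s. Let $w_i$ be the part of $w$ not yet read after $i$ steps. For every tuple $z$,
\begin{equation}\label{eq:path}
\beta_{q_i}(z)(w_i)\geq z_{q_{i+1}}(w_{i+1}).
\end{equation}
Define $x\in L^\F$ by $x_{q_i}(w_i)=\top$ whenever $q_i\in\F$, with all other values $\bot$. Put $z=(M(x),x)$, with $M$ as in \eqref{eq:buchi}. Applying \eqref{eq:path} backwards from each visit to $\F$ gives $z_{q_i}(w_i)=\top$ for all $i$. By \eqref{eq:path} again, $x\leq\beta_\F(M(x),x)$. Thus $z\leq b$ and $b_{q_0}(w)=\top$, a contradiction.

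\medskip\noindent
\textbf{Part 2.} For a component $C$ let $H(C)$ be the largest number of accepting components met by a path starting in $C$. We prove $b_q\leq c_{H(C)}$ for $q\in C$, assuming this for all other components reachable from $C$. Recall that, for any set $E$ of non-accepting states, $b_E$ is the least solution of its equations with the other variables fixed at $b$.

If $C$ is not accepting, then the tuple with all entries $c_{H(C)}$ is a prefixed point of the equations of $C$, by Lemma~\ref{lem:ck}. The claim follows.

Let $C$ be accepting, and put
\[
k=H(C)-1,\qquad z=c_k\vee\bigvee_{q\in C}b_q,\qquad e=G(z,c_k)\geq c_k .
\]
An edge leaving $C$ ends in a state with behaviour at most $c_k$. By Part~1, every edge labelled $1$ from a state of $C$ leaves $C$. So for $q\in C$ every summand of $\beta_q(b)$ is at most $e$, except possibly those given by $\varepsilon$-edges inside $C$.

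To deal with these, let $h(q)$ be the largest number of visits to $\F$ on an $\varepsilon$-path in $C$ starting at $q$, counting $q$ itself. It is finite by Part~1. We show $b_q\leq e$ by induction on $j=h(q)$. An accepting state with $h=j$ has $\varepsilon$-successors in $C$ only with $h<j$, so its behaviour is at most $e$. Let $E$ be the set of non-accepting states of $C$ with $h=j$. All their $\varepsilon$-successors outside $E$ are now known to have behaviour at most $e$. Hence $(b_q\wedge e)_{q\in E}$ is a prefixed point of the equations of $E$, and $b_q\leq e$ on $E$.

We conclude that $z\leq e=G(z,c_k)$, so $z\leq W(c_k)\leq c_{k+1}$. This completes the induction. Finally, $\mu W=b_{q_0}\leq c_H\leq\mu W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:store}]
We may assume $|K|\geq2$. In both versions, (c) implies (a) by Theorem~\ref{thm:kleene}. Also (a) implies (b). Indeed, $\mu Y.\nu X.G(X,Y)$ is a behaviour of the automaton with equations $x_0=G(x_0,x_1)$ and $x_1=G(x_0,x_1)$, where $x_i$ has priority $i$.

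Suppose that (c) fails. Then there are a rational $G':L^n\times L^n\times L^p\to L^n$ and, for each $H$, a parameter $y_H$ for which $c_H\neq\mu W$. As $T$ is closed, $G_H=G'(-,-,y_H)$ is a binary operation on $K^{n\times I}$ induced by a morphism of $\Kl(T)$. Since $I$ is infinite, we can identify it with the disjoint union of $\Lambda$ and countably many copies of $n\times I$.

Let $G\in\mathcal S$ act as the shift on $\Lambda$ and as $G_H$ on the $H$-th copy. All fixpoints in \eqref{eq:ck} are computed separately on each copy, so $G$ has infinite rank. By Lemma~\ref{lem:shift}, $\mu W\notin\omega\Reg(\{G\})=\omega\Rat(\{G\})$. Thus (b) fails.

If $\mathcal S$ does not have rank at most one, the same construction gives $G\in\mathcal S$ that contains the shift and has $c_1\neq\mu W$. Suppose that $\mu W=s(r_1^\omega,\ldots,r_m^\omega)\in\omega\Rat_1(\{G\})$. Part~1 of the proof of Theorem~\ref{thm:kleene} gives, for each $r_i^\omega$, a B\"uchi automaton with one accepting state. Take their disjoint union. Add the equations of a normal form \eqref{eq:nf} of $s$ as non-accepting states, with the parameters replaced by the $m$ accepting states. By \eqref{eq:buchi}, some state of this automaton has behaviour $\mu W$. Each path meets at most one accepting component, which contradicts Lemma~\ref{lem:shift}.
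\end{proof}

\section{Conjunctions}\label{sec:conj}

The rank refers to all rational operations. This section bounds it by a quantity that can be estimated from $\A$ alone. For finite lattices the bound leads to a dichotomy.

\subsection{Conjunction depth}
Fix $N\geq2$ and consider tuples $x=(x_0,\ldots,x_{N+1})\in L^{N+2}$. A set of such tuples is \emph{invariant} if it contains the constant tuples and is closed under arbitrary joins, meets of non-empty chains, and the operations of $\A$ applied coordinatewise. By transfinite iteration, an invariant set is closed under all rational operations.

For $u\leq v$ in $L$ and $1\leq j\leq N$, let $e_j(u,v)$ be the tuple with $u$ at position $j$, with $\top$ at position $N+1$, and with $v$ elsewhere. Let $\Theta_0$ be the set of all pairs $u\leq v$. For $\Theta\subseteq\Theta_0$ let $B_N(\Theta)$ be the least invariant set containing all $e_j(u,v)$ with $(u,v)\in\Theta$. Put
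\[
\Gamma_N(\Theta)=\{(u,v)\in\Theta_0\mid(v,u,\ldots,u,v)\in B_N(\Theta)\},\qquad
\Theta_{k+1}=\bigcap_{N\geq2}\Gamma_N(\Theta_k).
\]
Each $\Theta_k$ contains the diagonal and is closed under rational operations.

A typical member $(u,v)$ of $\Gamma_N(\Theta)$ comes from an operation with $N$ groups of arguments, each switched between low and high values taken from $\Theta$. When all groups are high, the operation takes its largest value $v$. When any one group is low, it drops to $u$.

\begin{defi}
The \emph{conjunction depth} of $\A$ is the least $H$ such that $\Theta_H$ is the diagonal, or $\infty$ if there is none.
\end{defi}

\begin{thm}\label{thm:depth}
If $\A$ has conjunction depth $H<\infty$, then it has rank at most $H$.
\end{thm}
\begin{proof}
Let $G:L^n\times L^n\times L^p\to L^n$ be rational and fix the parameter. We show by induction that $(c_k,c_{k+1})\in\Theta_k$ in each of the $n$ components. Then $c_H=c_{H+1}$, and Lemma~\ref{lem:ck} finishes the proof. The case $k=0$ is clear.

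Assume the claim for $k$ and write $c=c_k$ and $c'=c_{k+1}$. Fix $N$ and let $B=B_N(\Theta_k)^n$, viewed as a set of $(N+2)$-tuples over $L^n$. It is closed under $G$, because the parameter is a constant tuple. For $0\leq j\leq N$ put
\[
B_j=\{x\in B\mid x_1,\ldots,x_j\leq c'\}.
\]
Each $B_j$ has a largest element and is closed under meets of non-empty chains.

We claim that each $B_j$ contains some $x$ with $x_0\geq W(c')$. For $j=0$ take the constant tuple $\top$. Let $j\geq1$ and $t=e_j(c,c')\in B$. The map $x\mapsto G(x,t)$ sends $B_{j-1}$ to itself, since $t_1=\dots=t_{j-1}=c'$ and $G(c',c')=c'$. Iterate it transfinitely from the largest element of $B_{j-1}$. The iterates descend to a fixpoint $x\in B_{j-1}$. The inequality $x_0\geq W(c')$ holds at the start and is preserved, because $t_0=c'$. Moreover $x_j=G(x_j,c)$, so $x_j\leq W(c)\leq c'$. Thus $x\in B_j$, which proves the claim.

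Now iterate in the same way inside $B_N$, taking for $t$ the constant tuple $c'$. We reach $x\in B_N$ with $x_0\geq W(c')$ and with all coordinates at most $W(c')$. Every element of $B$ satisfies $x_0\leq x_{N+1}$, since this inequality defines an invariant set containing the generators. Joining $x$ with the constant tuple $c'$ therefore gives
\[
\bigl(W(c'),c',\ldots,c',W(c')\bigr)\in B .
\]
As $N$ was arbitrary, $(c',W(c'))\in\Theta_{k+1}$ in each component. The rational operation $D$ sends this pair to $(c_{k+1},c_{k+2})$.
\end{proof}

\begin{exa}\label{exa:words}
Suppose that binary joins in $L$ distribute over arbitrary meets, and that each $a:L^k\to L$ in $\A$ preserves binary joins. For $N=2$, the inequality $x_0\leq x_1\vee x_2$ defines an invariant set containing all generators. It contains $(v,u,u,v)$ only if $v\leq u$, so the depth is at most one. This applies to the monad $\mathcal P(\Sigma^\ast\times(-)+\Sigma^\omega)$ of non-deterministic word automata. For this monad, Theorem~\ref{thm:kleene}(3) is the classical description of parity languages as finite unions of sets $L_i\cdot R_i^\omega$.
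\end{exa}

\subsection{Finite lattices}
Let $T$ be closed and $K=T0$. We call the maps $K^n\to K^m$ induced by morphisms of $\Kl(T)$ \emph{polynomials}. They include the join and all constants.

\begin{defi}
A \emph{conjunction} of $T$ is a binary polynomial $p$ such that, for some $u<v$ in $K$,
\[
p(u,v)=p(v,u)=u,\qquad p(v,v)=p(\top,\top)=v .
\]
\end{defi}

\begin{thm}\label{thm:finite}
Let $T$ be closed, $K$ finite and $I$ infinite. Then $\omega\Par(\A)=\omega\Rat(\A)$ for all $\A\subseteq\mathcal S$ if and only if $T$ has no conjunction. In that case $\mathcal S$ has rank at most $\binom{|K|}{2}$.

If the polynomials are generated by the join, the constants and finitely many operations given by their tables, then the condition is decidable in polynomial time.
\end{thm}
\begin{proof}
\textbf{Part 1.} Let $p$ be a conjunction. On a copy of $\mathbb N$ in $I$ define
\begin{equation}\label{eq:ladder}
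G(X,Y)(0)=v,\qquad G(X,Y)(i+1)=u\vee p(X(i+1),Y(i)),
\end{equation}
and let $G$ be $\bot$ elsewhere. Since $p\leq v$, the value $\nu x.(u\vee p(x,y))$ is $v$ for $y=v$ and $u$ for $y=u$. By induction, $c_k(i)=v$ for $i\leq k$ and $c_k(i)=u$ for $i>k$. So $G$ has infinite rank, and Theorem~\ref{thm:store} shows that the equality fails for some $\A$. This part does not use finiteness of $K$.

\medskip\noindent
\textbf{Part 2.} Consider $\Gamma_2$ for the lattice $K$ and the set of all polynomials. Let $\Delta_0$ be the order of $K$ and $\Delta_{k+1}=\Gamma_2(\Delta_k)$. This sequence descends, and it reaches its limit $\Delta$ within $\binom{|K|}{2}$ steps.

If $B\subseteq K^4$ is invariant, then $B^I\subseteq L^4$ is invariant for $\mathcal S$. Indeed, let $f\in T(k\times I)$ and $x:k\times I\to B$. Evaluating $f$ at $x$ is the same as evaluating $(Tx)(f)\in TB$ at the list of all elements of $B$. The latter operation is a polynomial, as $B$ is finite, so the result lies in $B$.

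By induction, every pair in $\Theta_k$ lies pointwise in $\Delta_k$. If $\Delta$ is the diagonal, then $\mathcal S$ has depth at most $\binom{|K|}{2}$. Theorems~\ref{thm:depth} and~\ref{thm:kleene} then give the bound on the rank and the equality.

\medskip\noindent
\textbf{Part 3.} Suppose that $\Delta$ is not the diagonal. We construct a conjunction. List the pairs of $\Delta$ as the coordinates of two vectors $u<v$ in $K^m$. Since $K$ is finite, $B_2(\Delta)$ consists of the values of polynomials at its generators. As $\Delta=\Gamma_2(\Delta)$, there is a polynomial $Q:K^m\times K^m\to K^m$ with
\begin{equation}\label{eq:vecconj}
Q(u,v)=Q(v,u)=u,\qquad Q(v,v)=Q(\top,\top)=v .
\end{equation}
Keeping $m$ and $v$ fixed, choose $u<v$ maximal such that \eqref{eq:vecconj} holds for some polynomial $Q$.

Put $E(x)=Q(x,v)\vee Q(v,x)$. No $w$ with $u<w<v$ satisfies $E(w)\leq w$, since otherwise $Q\vee w$ and $w$ would satisfy \eqref{eq:vecconj}. Hence the polynomial $E^\ast$ fixes $u$ and sends every $x$ with $u<x\leq v$ to $v$.

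Choose $j$ with $u_j<v_j$. For $z\in K$ let $\sigma(z)$ be the value of $E^\ast$ at the vector obtained from $u$ by putting $z$ in position $j$. Then $\sigma(u_j)=u$ and $\sigma(v_j)=v$. Since $Q\leq v$, the polynomial $p(x,y)=Q_j(\sigma(x),\sigma(y))$ is a conjunction for $u_j<v_j$.

\medskip
Conversely, a conjunction for $u<v$ puts $(u,v)$ in every $\Delta_k$. So a conjunction exists exactly when $\Delta$ is not the diagonal. Each step in the computation of $\Delta$ generates a subalgebra of $K^4$, which takes polynomial time in the size of the tables.
\end{proof}

The next example separates the two forms of the Kleene theorem. It also shows that the finiteness of $K$ in Theorem~\ref{thm:finite} and the store in Theorem~\ref{thm:store} are needed.

\begin{exa}\label{exa:chain}
Let $K=\{0,\ldots,h\}$ with $2\leq h<\infty$, or $K=\mathbb N\cup\{\infty\}$ with $h=\infty$. For $k\in\mathbb N$ let $R_k\subseteq K^3$ be given by
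\[
\min(x_0,k)\leq\min(x_1,x_2),\qquad\min(x_0,k+1)\leq\max(x_1,x_2).
\]
Let $TX$ consist of the Scott-continuous maps $K^X\to K$ that preserve every $R_k$. These maps include the constants and are closed under substitution and arbitrary pointwise joins. So $T$ satisfies (K1)--(K4) and $T0=K$. It has no conjunction: for $u<v$, the triples $(v,u,v)$ and $(v,v,u)$ belong to $R_u$, while $(v,u,u)$ does not.

The map $p(x,y)=\min(x,y+1)$ belongs to $T2$. It clearly preserves the first inequality. If $p(x_0,y_0)\geq k+1$, then $y_1,y_2\geq k$ and one of $x_1,x_2$ is at least $k+1$, which gives the second. With store $\mathbb N$, the operation
\[
G(X,Y)(0)=0,\qquad G(X,Y)(i+1)=p(X(i+1),Y(i))
\]
has $c_k(i)=\min(k,i,h)$, so its rank is $h$.

For finite $h$, all parity behaviours over $T_{\mathbb N}$ are therefore $\omega$-rational, but the form \eqref{eq:scalar} fails for some $\A$. For $h=\infty$, even \eqref{eq:vector} fails for some $\A$, although $T$ has no conjunction.

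Finally, take $h=\infty$ and no store. The operation $p$ has $c_k=k$, so its rank is infinite. Yet every $\omega\Rat(\A)$ contains $0$ and $\infty$, and so it is closed under all joins and meets of this chain. It is also closed under $\A$, and hence it contains $\omega\Par(\A)$.
\end{exa}

\subsection{Tree automata}
For automata that read trees, a conjunction separates all levels of the parity hierarchy. Let $T$ be closed and $K$ finite. For a finite alphabet $\Sigma$, let the store $I$ be the set of infinite binary $\Sigma$-labelled trees. Write $t(\varepsilon)$ for the root label of $t$, and $t_l,t_r$ for its immediate subtrees. Let $\A_\Sigma\subseteq\mathcal S$ consist of the operations
\[
a(x)(t)=f_{t(\varepsilon)}\bigl(x(t),x(t_l),x(t_r)\bigr)\qquad(x\in L^k),
\]
where $f_\sigma:K^{3k}\to K$ is a polynomial for each $\sigma\in\Sigma$.

For $d\geq1$ call the sets of priorities $\{0,\ldots,d\}$ and $\{1,\ldots,d+1\}$ \emph{dual} to each other. The hierarchy is \emph{strict} if, for each such set $P$, there are $\Sigma$ and a behaviour of a state of an $\A_\Sigma$-automaton with priorities in $P$ that cannot be obtained with the dual set.

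When $K=\{0,1\}$ and all monotone functions are polynomials, these automata are the alternating parity tree automata, written as systems of equations. We call them \emph{Boolean}. Arnold~\cite{Arn99} and Bradfield~\cite{Bra99} proved that their hierarchy is strict; see also~\cite{AN01}.

\begin{thm}[Dichotomy]\label{thm:strict}
If $T$ has no conjunction, then $\omega\Par(\A_\Sigma)=\omega\Rat(\A_\Sigma)$ for every $\Sigma$. Otherwise the hierarchy is strict.
\end{thm}
\begin{proof}
The first assertion follows from Parts 2 and 3 of the previous proof, which hold for every $I$. Let $p$ be a conjunction for $u<v$. We give two translations that preserve priorities.

Given a monotone Boolean function, write it with $\wedge,\vee,0,1$ and replace these by $u\vee p,\vee,u,v$. Then apply $x\mapsto u\vee p(x,v)$ to the result. We obtain a polynomial with values in the interval $[u,v]$ that acts on $\{u,v\}$ as the given function. Apply this to all transitions of a Boolean automaton. Every map whose fixpoint is taken in Definition~\ref{def:behaviour} now has values in $[u,v]^I$. The iteration may therefore start from $u$ or $v$ instead of $\bot$ or $\top$. By induction on the states, for parameters in $\{u,v\}^I$ it stays in $\{u,v\}^I$ and repeats the Boolean computation. So the new behaviour is $v$ on the accepted trees and $u$ on the others.

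Conversely, let $\alpha$ be an $\A_\Sigma$-automaton with behaviour $b$. Let $\iota:K\to2^K$ send $x$ to $\{x'\mid x'\leq x\}$, and let $\kappa:2^K\to K$ be the join. Then $\kappa\iota=\mathsf{id}$. For monotone $g$, the rolling rule gives $\eta(\iota g\kappa)=\iota(\eta g)$. Apply this at each step of the elimination. It shows that the Boolean automaton $\iota\alpha\kappa$, with states $n\times K$ and inherited priorities, has behaviour $\iota(b)$. In particular, its state $(q,v)$ accepts $\{t\mid b_q(t)\geq v\}$.

Now take a Boolean language that has priorities in $P$ and cannot be obtained with the dual set. The first translation turns it into a behaviour with priorities in $P$. By the second, this behaviour cannot be obtained with the dual set.
\end{proof}

\section{Probabilistic automata}\label{sec:prob}

Probabilistic transitions do not preserve joins, and their lattices are infinite. So neither Example~\ref{exa:words} nor Theorem~\ref{thm:finite} applies to them. Here we use conjunctions of large arity $N$.

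\subsection{Convex transitions}
Let $I$ be any set and $L=[0,1]^I$. An operation $a:L^k\to L$ is \emph{convex} if each function $x\mapsto a(x)(i)$ is convex. It is \emph{non-expansive} if it is $1$-Lipschitz for the supremum norms. Substochastic linear maps have both properties. So do their pointwise suprema, which are the one-step operators of Markov decision processes with arbitrary sets of actions.

\begin{thm}\label{thm:convex}
If all operations in $\A$ are convex and non-expansive, then $\A$ has rank at most one. Consequently $\omega\Par(\A)=\omega\Reg(\A)=\omega\Rat_1(\A)$.
\end{thm}
\begin{proof}
For $x\in L^{N+2}$ put $\bar x=\frac1N(x_1+\dots+x_N)$. Let $B$ be the set of tuples with $x_0\leq\bar x+\frac1N$. It contains the constant tuples and all $e_j(u,v)$. It is closed under joins and under meets of non-empty chains. For $a\in\A$ and arguments in $B$, monotonicity, non-expansiveness and convexity give in turn
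\[
a(x_0)\leq a(x_0\vee\bar x)\leq a(\bar x)+\tfrac1N\leq\tfrac1N\sum_{j=1}^Na(x_j)+\tfrac1N .
\]
Thus $B$ is invariant. Every $(u,v)\in\Theta_1$ therefore satisfies $v\leq u+\frac1N$ for all $N$, so the depth is at most one. Apply Theorems~\ref{thm:depth} and~\ref{thm:kleene}.
\end{proof}

\begin{rem}
Neither hypothesis can be omitted. The map $\min(x,y)$ is non-expansive, the map $\max(0,x+y-1)$ is convex, and both satisfy the equations of a conjunction for $u=0$ and $v=1$. Use either of them in \eqref{eq:ladder} and add the shift. By Lemma~\ref{lem:shift}, the resulting co-B\"uchi behaviour is not $\omega$-rational.
\end{rem}

\subsection{Acceptance probabilities}
Let $P$ be a substochastic matrix indexed by $n\times I$, and put
\[
\alpha_q(x)(i)=\sum_{(q',i')}P((q,i),(q',i'))\,x_{q'}(i').
\]
It is known that nested fixpoints compute acceptance probabilities~\cite{dAM04,Mio12}. We derive this from \eqref{eq:formula}, to show what the expression means.

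\begin{prop}\label{prop:markov}
The value $\|\alpha,\Omega\|_q(i)$ is the probability that the Markov chain started at $(q,i)$ runs forever and that the largest priority it sees infinitely often is even.
\end{prop}
\begin{proof}
Here $\mu\alpha=0$, so $C_q=0$ for odd $\Omega(q)$. Let $\Omega(q)$ be even. The operation $r_q$ is the linear map given by the first return to $q$ through states smaller than $q$. By dominated convergence, $C_q=r_q^\omega$ is the limit of the iterates $r_q^m(1)$. So $C_q(i)$ is the probability of visiting $q$ infinitely often and no larger state at all.

Let $h$ be the acceptance probability and $z=\alpha^\ast(C)$. Since $h=\alpha(h)\geq C$, we have $z\leq h$.

Conversely, let $(\xi_t)$ be the chain, and give $z$ the value $0$ once the chain has stopped. As $z\geq\alpha(z)$, the process $z(\xi_t)$ is a bounded supermartingale and converges almost surely. Acceptance is the union of the events $A_{q,k}$ with $\Omega(q)$ even, where $A_{q,k}$ says that $q$ is visited infinitely often and no larger state is visited from time $k$ on. By L\'evy's zero--one law, the conditional probability of $A_{q,k}$ given the first $t$ steps tends to $1$ almost surely on $A_{q,k}$. At each visit to $q$ at a time $t\geq k$, this conditional probability is at most $C(\xi_t)\leq z(\xi_t)$. Hence $z(\xi_t)\to1$ on almost all accepting runs, and $z\geq h$.
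\end{proof}

\begin{exa}
Consider a generative automaton, as in~\cite{Bre21}. In state $q$ it emits $\sigma$ and moves to $q'$ with probability $P(q,\sigma,q')$. Take $I=\Sigma^\ast$. Let the chain move from $(q,\sigma w)$ to $(q',w)$ with probability $P(q,\sigma,q')$, and from $(q,\varepsilon)$ to $(q',\varepsilon)$ with probability $\sum_\sigma P(q,\sigma,q')$. The behaviour at $w$ is then the probability that the execution is accepting and its trace begins with $w$. These numbers determine the measure of accepted traces.

For a reactive automaton, which reads $\sigma$ and then moves at random, take $I=\Sigma^\omega$ and the first kind of move. The behaviour at $w$ is the probability of accepting $w$.

In both cases, the behaviour of a parity automaton has the form \eqref{eq:scalar}, with one non-trivial unary iteration for each state of even priority.
\end{exa}

\section{Summary}

We have extended the Kleene theorem for $\omega$-regular behaviour from B\"uchi to parity acceptance, assuming only a complete lattice $T0$, monotone composition and finite rank. Rank at most one gives the classical form with unary iteration. For closed monads with an infinite store both conditions are necessary and sufficient. Over a finite lattice, finite rank is equivalent to the absence of a conjunction.

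\subsubsection*{Future work}
Our converse statements quantify over all sets of admissible transitions and need the store. We have no exact criterion for a single fixed $\A$. For infinite lattices without a conjunction we do not know at which levels the parity hierarchy can collapse. For lattices with $m$ elements, the largest finite rank lies between $m-1$ and $\binom m2$, by Example~\ref{exa:chain} and Theorem~\ref{thm:finite}. We have not determined its exact value.

\subsubsection*{Related work}
The closest result is the Kleene theorem of Brengos~\cite{Bre21}. Finite behaviour is treated further by Brengos and Peressotti~\cite{BP19}, and earlier in iteration theories~\cite{BE93}. \'Esik and Kuich~\cite{EK05} prove a Kleene theorem for B\"uchi automata over semiring--semimodule pairs, where composition distributes on both sides. Our parity behaviour is modelled on that of Urabe, Shimizu and Hasuo~\cite{USH16}. The correspondence between automata and fixpoint terms, including the B\"uchi normal form behind Theorem~\ref{thm:kleene}(1), is due to Arnold and Niwi\'nski~\cite{Niw97,AN01}.

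Collapse and strictness of the alternation hierarchy have mostly been studied with Boolean connectives over restricted classes of structures, as in~\cite{GKL14,Pac25}. We vary the connectives instead. We are not aware of earlier criteria like those of Theorems~\ref{thm:store} and~\ref{thm:finite}.

Several ingredients have known relatives. The identity in Lemma~\ref{lem:isolation} is a variant of the isolation axiom of refinement algebra~\cite{vW04,Mol07}. Counting nested commitments goes back to Rabin's separation argument~\cite{Rab70}. Invariant relations, and the localisation of a conjunction to a pair of elements, are in the spirit of tame congruence theory~\cite{HM88}. The reduction of lattice values to Boolean thresholds is familiar from multi-valued model checking~\cite{BG04}.

For finite probabilistic systems, the idea of committing to an accepting end component is classical~\cite{CY95}. Weidner~\cite{Wei14} gives expressions for probabilistic Muller automata. Ong, Ma and Kozen~\cite{OMK24} prove a Kleene theorem that combines probability and non-determinism on finite words, with a different semantics. Theorem~\ref{thm:convex} applies to arbitrary convex non-expansive transitions, and its proof uses no measure theory.

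\begin{thebibliography}{OMK24}

\bibitem[Arn99]{Arn99}
A.~Arnold.
The $\mu$-calculus alternation-depth hierarchy is strict on binary trees.
\emph{RAIRO Theor. Inform. Appl.}, 33(4--5):329--339, 1999.

\bibitem[AN01]{AN01}
A.~Arnold and D.~Niwi\'nski.
\emph{Rudiments of $\mu$-Calculus}.
North-Holland, 2001.

\bibitem[B\'E93]{BE93}
S.~L.~Bloom and Z.~\'Esik.
\emph{Iteration Theories}.
Springer, 1993.

\bibitem[Bra99]{Bra99}
J.~C.~Bradfield.
Fixpoint alternation: arithmetic, transition systems, and the binary tree.
\emph{RAIRO Theor. Inform. Appl.}, 33(4--5):341--356, 1999.

\bibitem[Bre21]{Bre21}
T.~Brengos.
A coalgebraic take on regular and $\omega$-regular behaviours.
\emph{Log. Methods Comput. Sci.}, 17(4):24:1--24:46, 2021. arXiv:1902.02601.

\bibitem[BP19]{BP19}
T.~Brengos and M.~Peressotti.
Two modes of recognition: algebra, coalgebra, and languages.
arXiv:1906.05573, 2019.

\bibitem[BG04]{BG04}
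G.~Bruns and P.~Godefroid.
Model checking with multi-valued logics.
In \emph{Proc. ICALP}, 2004.

\bibitem[CY95]{CY95}
C.~Courcoubetis and M.~Yannakakis.
The complexity of probabilistic verification.
\emph{J. ACM}, 42(4):857--907, 1995.

\bibitem[dAM04]{dAM04}
L.~de~Alfaro and R.~Majumdar.
Quantitative solution of omega-regular games.
\emph{J. Comput. Syst. Sci.}, 68(2):374--397, 2004.

\bibitem[\'EK05]{EK05}
Z.~\'Esik and W.~Kuich.
A semiring-semimodule generalization of $\omega$-regular languages I, II.
\emph{J. Autom. Lang. Comb.}, 10, 2005.

\bibitem[GKL14]{GKL14}
J.~Gutierrez, F.~Klaedtke and M.~Lange.
The $\mu$-calculus alternation hierarchy collapses over structures with restricted connectivity.
\emph{Theor. Comput. Sci.}, 560, 2014.

\bibitem[HM88]{HM88}
D.~Hobby and R.~McKenzie.
\emph{The Structure of Finite Algebras}.
American Mathematical Society, 1988.

\bibitem[Mio12]{Mio12}
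M.~Mio.
On the equivalence of game and denotational semantics for the probabilistic $\mu$-calculus.
\emph{Log. Methods Comput. Sci.}, 8(2), 2012.

\bibitem[M\"ol07]{Mol07}
B.~M\"oller.
Kleene getting lazy.
\emph{Sci. Comput. Program.}, 65(2):195--214, 2007.

\bibitem[Niw97]{Niw97}
D.~Niwi\'nski.
Fixed point characterization of infinite behavior of finite-state systems.
\emph{Theor. Comput. Sci.}, 189:1--69, 1997.

\bibitem[OMK24]{OMK24}
S.~Ong, S.~Ma and D.~Kozen.
Probability and angelic nondeterminism with multiset semantics.
arXiv:2412.06754, 2024.

\bibitem[Pac25]{Pac25}
L.~Pacheco.
The $\mu$-calculus' alternation hierarchy is strict over non-trivial fusion logics.
arXiv:2511.02597, 2025.

\bibitem[PP04]{PP04}
D.~Perrin and J.-\'E.~Pin.
\emph{Infinite Words: Automata, Semigroups, Logic and Games}.
Elsevier, 2004.

\bibitem[Rab70]{Rab70}
M.~O.~Rabin.
Weakly definable relations and special automata.
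In \emph{Mathematical Logic and Foundations of Set Theory}, pages 1--23. North-Holland, 1970.

\bibitem[USH16]{USH16}
N.~Urabe, S.~Shimizu and I.~Hasuo.
Coalgebraic trace semantics for B\"uchi and parity automata.
In \emph{Proc. CONCUR}, 2016. arXiv:1606.09399.

\bibitem[vW04]{vW04}
J.~von~Wright.
Towards a refinement algebra.
\emph{Sci. Comput. Program.}, 51:23--45, 2004.

\bibitem[Wei14]{Wei14}
T.~Weidner.
Probabilistic $\omega$-regular expressions.
In \emph{Proc. LATA}, 2014.

\end{thebibliography}

\end{document}
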